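\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\Spin}{\mathrm{Spin}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
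\DeclareMathOperator{\AV}{AV}

\title{The Robinson--Schensted correspondence for $\Spin(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the moment map image of the conormal bundle of every orbit of $SO_p\times SO_q$ on the orthogonal flag variety. This gives the geometric cells and the generalized Robinson--Schensted correspondence for $\Spin(p,q)$. The answer was known for the disconnected group $O_p\times O_q$, whose nilpotent orbits can have two or four components. We find the correct component by showing that a Lagrangian subspace defined by the flag equals one defined by a generic conormal vector.
\end{abstract}

\maketitle

\section{Introduction}

Take two complete flags in $\C^n$ and a generic nilpotent endomorphism preserving both. Its Jordan types along the two flags form a pair of standard tableaux of the same shape. Steinberg \cite{st} proved that the resulting map
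\begin{equation}
S_n\;\longrightarrow\;\coprod_{\lambda\vdash n}\SYT(\lambda)\times\SYT(\lambda),
\end{equation}
defined on relative positions of flags, is the \emph{Robinson--Schensted correspondence}. Its bijectivity comes from listing the irreducible components of a conormal variety in two ways.

Springer observed that the same construction applies to any symmetric pair. Let $K$ be a symmetric subgroup of a complex reductive group with flag variety $\cB$, and let $\cN_\fp$ be the nilpotent cone in the $(-1)$-eigenspace $\fp$ of the involution. There is a bijection
\begin{equation}\label{springereqn}
K\backslash\cB\;\longleftrightarrow\coprod_{x\in K\backslash\cN_\fp}K_x\backslash\Irr\cB_x,
\end{equation}
where $\Irr\cB_x$ is the set of irreducible components of the Springer fibre. The nilpotent orbit $\Phi(Q)$ attached to an orbit $Q\subset\cB$ is dense in the moment map image of the conormal bundle of $Q$. It gives a lower bound for the associated variety of a Harish-Chandra module supported on $\overline Q$. The fibres of $\Phi$ are called \emph{geometric cells}.

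Ciubotaru, Nishiyama and Trapa \cite[Section 2]{cnt} raise the problem of computing \eqref{springereqn} explicitly, and in particular of deciding when $\Phi(Q)=\Phi(Q')$. The complex classical groups were treated by van Leeuwen \cite{vl1} and McGovern \cite{mcg}. Yamamoto \cite{y} computed $\Phi$ for $U(p,q)$, $Sp(2n,\R)$ and $Sp(p,q)$. Trapa computed the whole bijection in type $A$ \cite{t1}, where for $U(p,q)$ it is an algorithm of Garfinkle \cite{ga}, and then for $Sp(2n,\R)$ and $O(p,q)$ \cite{t2}.

The last of these results is the closest to ours. It concerns the disconnected group $O_p\times O_q$. For the symmetric pairs in the simply connected group $\Spin_{p+q}(\C)$, and for the connected real groups with Lie algebra $\mathfrak{so}(p,q)$, one needs the orbits of $K=SO_p\times SO_q$. A nilpotent orbit of $O_p\times O_q$ can split into two or four $K$-orbits, traditionally labelled by Roman numerals \cite[Theorem 9.3.4]{cm}. Trapa's theorem does not say which of these is $\Phi(Q)$, and we know of no earlier rule which decides this for all $Q$.

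Here we give such a rule. Write $V=V_+\oplus V_-$ for the standard representation, and $\theta$ for the involution with these eigenspaces. To an isotropic flag $F$ and an element $x\in\cN_\fp$ we attach the $\theta$-stable isotropic subspaces
\begin{equation}\label{eleqn}
E(F)=\sum_i F_i\cap\theta F_i^\perp,\qquad L(x)=\sum_k\ker x^k\cap\im x^k.
\end{equation}
The numerals of $x$ record the family of $L(x)\cap V_\eps$, for each sign $\eps$ such that this subspace is Lagrangian in $V_\eps$. We prove that if $x$ is a generic conormal vector at $F$, then for each such sign
\begin{equation}\label{introeqn}
L(x)\cap V_\eps=E(F)\cap V_\eps.
\end{equation}
The right-hand side can be read from the parameter of the orbit of $F$, so this determines $\Phi$.

Section 2 parametrizes the $K$-orbits using the subspaces \eqref{eleqn}. Section 3 recalls the results of Springer and Trapa, with short proofs in our conventions. In Section 4 we prove \eqref{introeqn} and deduce the correspondence. Section 5 contains a consequence for associated varieties, and a conjecture.

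\section{$K$-orbits of flags and of nilpotent elements}

Fix $p,q\geq1$ with $N=p+q\geq3$, and put $n=\lfloor N/2\rfloor$. Let $V=V_+\oplus V_-$ be an orthogonal decomposition of a complex vector space with a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$, where $\dim V_+=p$ and $\dim V_-=q$. Let $\theta$ act on $V_\pm$ by $\pm1$. We use the groups $G=O(V)$ and
\[
K=SO(V_+)\times SO(V_-),\quad \tK=O(V_+)\times O(V_-),\quad H=GL(V_+)\times GL(V_-).
\]
Let $\fs$ be the space of endomorphisms of $V$ which anticommute with $\theta$, so that $\fp=\fs\cap\mathfrak{so}(V)$.

In a nondegenerate quadratic space of positive even dimension, the Lagrangian subspaces form two families, which we call \emph{orientations}. Two Lagrangians $A,A'$ are in the same family exactly when $\dim A/(A\cap A')$ is even. An isometry exchanges the families exactly when its determinant is $-1$. We write $-o$ for the orientation opposite to $o$. Orientations $o_\pm$ of $V_\pm$ give, by direct sum, an orientation $o_+o_-$ of $V$.

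Let $\cF$ be the variety of complete flags in $V$, and let $\tB$ consist of the flags with $F_i^\perp=F_{N-i}$ for all $i$. If $N$ is odd, put $\cB=\tB$. If $N$ is even, fix an orientation $o_V$ of $V$ and let $\cB$ be the component of $\tB$ on which $F_n\in o_V$. In both cases $\cB$ is the flag variety of $\Spin(V)$.

A \emph{clan} $c$ is an involution $w$ of $\{1,\dots,N\}$ with a sign attached to each fixed point, such that the signs sum to $p-q$. The $2$-cycles of $w$ are its \emph{arcs}. Clans parametrize the $H$-orbits in $\cF$ \cite{mo,y}. A flag $F$ has clan $c$ if there is a basis $(e_i)$ with $F_j=\C e_1+\dots+\C e_j$ for all $j$, such that $\theta e_i=\eps e_i$ when $i$ has sign $\eps$, and $\theta e_i=e_{w(i)}$ when $w(i)\neq i$.

A clan is \emph{symmetric} if it is invariant under $i\mapsto N+1-i$. The $H$-orbit of $c$ meets $\tB$ exactly when $c$ is symmetric, and the intersection is then a single $\tK$-orbit $\tQ_c$ \cite{mo,w}. For $F\in\tQ_c$ we can and do choose the basis so that $\langle e_i,e_j\rangle=\delta_{i+j,N+1}$. Indeed, this formula defines a $\theta$-invariant form on a space with such a basis, and the triple $(V,\theta,\langle\cdot,\cdot\rangle)$ is determined up to isomorphism by $(p,q)$. In this basis,
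\begin{equation}\label{ebasiseqn}
E(F)=\mathrm{span}\{e_i\mid i+w(i)\leq N\}.
\end{equation}
This subspace is isotropic and $\theta$-stable. Call an index $i$, or an arc containing it, \emph{balanced} if $i+w(i)=N+1$. The $e_i$ with $i$ balanced give a basis of $E(F)^\perp/E(F)$.

For a sign $\eps$, put $E_\eps(F)=E(F)\cap V_\eps$, and call $c$ \emph{$\eps$-split} if $E_\eps(F)$ is Lagrangian in $V_\eps$. Equivalently, $c$ has no balanced arc and, if $N$ is odd, its middle sign is $-\eps$. An \emph{oriented clan} $(c,o)$ is a symmetric clan $c$ together with an orientation $o_\eps$ of $V_\eps$ for each $\eps$ such that $c$ is $\eps$-split. If $c$ is split for both signs, we require
\begin{equation}\label{compateqn}
o_+o_-=(-1)^{m(c)}o_V,\quad\text{where }m(c)=|\{i\leq n\mid i+w(i)>N+1\}|.
\end{equation}

The next two propositions restate known classifications \cite{mo,cm} in the form we need.

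\begin{prop}\label{flagprop}
The $K$-orbits in $\cB$ are parametrized by oriented clans. The orbit $Q_{c,o}$ consists of the $F\in\tQ_c\cap\cB$ such that $E_\eps(F)\in o_\eps$ whenever $c$ is $\eps$-split.
\end{prop}
\begin{proof}
Identify $\tK/K$ with $\{\pm1\}^2$ by the two determinants. If $i$ is balanced, negating $e_i$ and $e_{N+1-i}$ gives an element of $\tK$ fixing $F$. Its class is $(-1,-1)$ for an arc, and is $(-1,1)$ or $(1,-1)$ for the middle index. So if $c$ has a balanced arc, $\tQ_c\cap\cB$ is one $K$-orbit.

Otherwise, $\tQ_c$ contains at most two $K$-orbits for $N$ odd, and at most four for $N$ even. The families of the Lagrangians $E_\eps(F)$ take this many values. For $N$ even we have $\dim F_n/(F_n\cap E(F))=m(c)$, so \eqref{compateqn} says that $F\in\cB$.
\end{proof}

A \emph{signed diagram} is a Young diagram containing $p$ signs $+$ and $q$ signs $-$, alternating along each row, taken up to permutation of rows of equal length. Signed diagrams parametrize the nilpotent $H$-orbits in $\fs$. The boxes represent a basis of $\theta$-eigenvectors, and $x$ moves each box one step to the left. A diagram $\Lambda$ is \emph{symmetric} if it is unchanged when all its rows are reversed. Its $H$-orbit meets $\fp$ exactly when it is symmetric, and the intersection is then a single $\tK$-orbit $\tO_\Lambda$ \cite[Chapter 9]{cm}.

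Any $x\in\cN_\fp$ belongs to an $\mathfrak{sl}_2$-triple $(x,h,f)$ with $h\in\mathrm{Lie}(K)$ and $f\in\fp$ \cite{kr}. Let $V^j$ be the $j$-eigenspace of $h$, and let $\gamma(s)\in K$ act on $V^j$ by $s^j$. Inspection of a Jordan block gives
\begin{equation}\label{lweighteqn}
L(x)=V^{>0},\qquad L(x)^\perp=V^{\geq0}.
\end{equation}
The isometry $\eta=\theta\,\gamma(\sqrt{-1})^{-1}$ centralizes the triple, and $\eta^2=\gamma(-1)$. Decomposing the multiplicity spaces under $\eta$, we obtain an orthogonal decomposition
\begin{equation}\label{decompeqn}
V=\bigoplus_a M_a\otimes S_a,
\end{equation}
where each $S_a$ is an irreducible $\mathfrak{sl}_2$-module and each $M_a$ is $\eta$-stable. If $\dim S_a$ is odd, $M_a$ is a line, on which $\eta$ acts by the middle sign of the corresponding row of $\Lambda$. If $\dim S_a$ is even, $M_a$ is a symplectic plane, on which $\eta^2=-1$.

Put $L_\eps(x)=L(x)\cap V_\eps$, and call $x$ and its diagram \emph{$\eps$-split} if $L_\eps(x)$ is Lagrangian in $V_\eps$. Equivalently, $\theta$ acts on $V^0$ by $-\eps$; that is, every row of odd length has middle sign $-\eps$. An \emph{oriented diagram} $(\Lambda,o)$ is a symmetric signed diagram together with an orientation $o_\eps$ of $V_\eps$ for each $\eps$ such that $\Lambda$ is $\eps$-split.

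\begin{prop}\label{nilpprop}
The $K$-orbits in $\cN_\fp$ are parametrized by oriented diagrams. The orbit $\cO_{\Lambda,o}$ consists of the $x\in\tO_\Lambda$ such that $L_\eps(x)\in o_\eps$ whenever $\Lambda$ is $\eps$-split. Moreover, $\tK_x$ meets every component of the centralizer $G_x$.
\end{prop}
\begin{proof}
Negating an odd-dimensional summand of \eqref{decompeqn} with middle sign $\eps$ gives an element of $\tK_x$. It has determinant $-1$ on $V_\eps$ and $1$ on $V_{-\eps}$. So if $\Lambda$ is split for exactly $r$ signs, $\tO_\Lambda$ contains at most $2^r$ orbits of $K$, and the orientations take $2^r$ values. The same elements generate the component group of $G_x$, because its reductive part is the product of the isometry groups of the multiplicity spaces.
\end{proof}

\section{The conormal variety}

For a nilpotent $x$, let $\cF_x$ be the variety of flags with $xF_i\subseteq F_{i-1}$ for all $i$. For $x\in\cN_\fp$, put $\tB_x=\tB\cap\cF_x$ and $\cB_x=\cB\cap\cF_x$. The conormal variety for the action of $K$ on $\cB$ is
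\[
Y=\{(x,F)\in\cN_\fp\times\cB\mid F\in\cB_x\}.
\]
The part $Y_Q$ lying over an orbit $Q$ is its conormal bundle, and $\Phi(Q)$ is the orbit of $x$ for generic $(x,F)\in Y_Q$.

\begin{prop}[Springer; see {\cite[Section 2]{cnt}}]\label{springerprop}
Let $\cO\subset\cN_\fp$ be a $K$-orbit and let $x\in\cO$. If $\Phi(Q)=\cO$, then $\overline{Q\cap\cB_x}$ is the union of one $K_x$-orbit of components of $\cB_x$. This gives a bijection from $\Phi^{-1}(\cO)$ to $K_x\backslash\Irr\cB_x$. The same holds with $(K,\cB,\fp)$ replaced by $(\tK,\tB,\fp)$ or by $(H,\cF,\fs)$.
\end{prop}
\begin{proof}
Each $Y_Q$ has pure dimension $\dim\cB$. So does the part $K\times^{K_x}\cB_x$ of $Y$ lying over $\cO$. Indeed $\dim\cO=\frac12\dim Gx$ \cite{kr}, and $\cB_x$ has pure dimension $\dim\cB-\frac12\dim Gx$ \cite{sp}. Each of these two decompositions of $Y$ therefore lists the $K$-orbits on $\Irr Y$. The other two cases are identical.
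\end{proof}

If $x$ has Jordan type $\lambda$, the components of $\cF_x$ are indexed by $\SYT(\lambda)$ \cite{sp}. On a generic flag of the component $\cF_x^T$, the Jordan type of $x|_{F_i}$ is the shape formed by the entries $1,\dots,i$ of $T$. Since $H_x$ is connected, Proposition \ref{springerprop} gives a bijection
\[
c\longmapsto(\Lambda(c),T(c))
\]
from clans to pairs consisting of a signed diagram and a standard tableau of the same shape.

To describe it, define \emph{appending $\eps$ with bound $\ell$} as follows. Among the rows of length at most $\ell$ which end in $-\eps$, choose a longest and add a box $\eps$ at its end. If there is no such row, start a new row.

\begin{prop}[{\cite{ga}, \cite[Theorem 5.6]{t1}}]\label{algprop}
The pair $(\Lambda(c),T(c))$ is obtained from the empty pair by performing the following steps for $j=1,\dots,N$.
\begin{enumerate}
\item If $j$ has sign $\eps$, append $\eps$ with no bound, and enter $j$ in the new box of the shape.
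\item If $k=w(j)<j$, row-insert $k$ into the tableau, and let $\ell+1$ be the column of the box this creates. Append $+$ and $-$ simultaneously, both with bound $\ell$. The shape gains that box and one other, in which we enter $j$.
\item If $w(j)>j$, do nothing.
\end{enumerate}
\end{prop}
\begin{proof}
Let $x\in\fs$ be a generic conormal vector at a flag $F$ with clan $c$, and put $W_j=F_j\cap\theta F_j$. Then $x|_{W_j}$ is a generic conormal vector at the flag $(F_i\cap W_j)_i$. We show inductively that the pair obtained after step $j$ describes these data. Recall that adjoining a vector $e$ with $xe=v$ lengthens a longest row whose last box occurs in $v$ modulo the image of $x$.

In case (1), $xe_j$ is generic in $W_{j-1}\cap V_{-\eps}$, which gives the rule. In case (3), $W_j=W_{j-1}$.

In case (2), $v=xe_k$ is generic in $F_{k-1}\cap W_{j-1}$, and $xe_j=-\theta v$. By Steinberg's theorem \cite{st}, adjoining $e_k$ changes the tableau by row-inserting $k$. So the longest row occurring in $v$ has length $\ell$. If we fix $x|_{W_{j-1}}$, the flag is generic in a component of its Springer fibre, and that component is stable under the full centralizer in $GL(W_{j-1})$. Hence the class of $v$ in $W_{j-1}/xW_{j-1}$ is generic in the span of the last boxes of the rows of length at most $\ell$. The rule now follows from $x(e_k\pm e_j)=v\mp\theta v$.
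\end{proof}

Let $\SE(\lambda)\subseteq\SYT(\lambda)$ be the set of tableaux fixed by Sch\"utzenberger's evacuation. It is in bijection with the set of standard domino tableaux of shape $\lambda$ \cite{vl2}. If $x\in\mathfrak{so}(V)$ has Jordan type $\lambda$, the latter set parametrizes the orbital varieties in $Gx$, or equivalently the $G_x$-orbits on $\Irr\tB_x$ (\cite{mcg}, \cite[Theorem 1.2]{p}). Thus
\begin{equation}\label{counteqn}
|G_x\backslash\Irr\tB_x|=|\SE(\lambda)|.
\end{equation}

The following is Trapa's theorem for $O(p,q)$ \cite[Section 3]{t2}, in our conventions. The proof replaces a direct calculation by a count of components, a device also used in \cite[Section 3]{ht}.

\begin{prop}\label{trapaprop}
\begin{enumerate}
\item A clan $c$ is symmetric if and only if $\Lambda(c)$ is symmetric and $T(c)$ is fixed by evacuation.
\item For symmetric $c$, the nilpotent $\tK$-orbit attached to $\tQ_c$ is $\tO_{\Lambda(c)}$.
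\item Let $x\in\tO_\Lambda$ have Jordan type $\lambda$. There is a unique bijection $T\mapsto X_x^T$ from $\SE(\lambda)$ to $G_x\backslash\Irr\tB_x$ such that the components in $X_x^T$ are contained in $\cF_x^T$. If $c$ is symmetric and $\Lambda(c)=\Lambda$, the set of components attached to $\tQ_c$ is $X_x^{T(c)}$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the involution of the conormal variety of $(H,\cF)$ which sends $x$ to minus its adjoint and $(F_i)$ to $(F_{N-i}^\perp)$. It reverses clans, and it reverses the rows of signed diagrams. It acts on tableaux by evacuation, because $F_{N-i}^\perp\cong(V/F_{N-i})^*$ and the generic Jordan types on these quotients form the evacuated tableau \cite{vl3}. This proves (1).

Let $\tO_{\Lambda'(c)}$ be the orbit attached to $\tQ_c$. The conormal space in $\fp$ is contained in the conormal space in $\fs$, so the $H$-orbit of $\Lambda'(c)$ lies in the closure of the $H$-orbit of $\Lambda(c)$. Fix a symmetric diagram of shape $\lambda$. By (1), it equals $\Lambda(c)$ for exactly $|\SE(\lambda)|$ symmetric clans. By Propositions \ref{nilpprop} and \ref{springerprop} and \eqref{counteqn}, it equals $\Lambda'(c)$ for the same number. So the dimensions of the two $H$-orbits have the same sum over all symmetric $c$. This forces $\Lambda'(c)=\Lambda(c)$ for every $c$, proving (2).

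For $T\in\SE(\lambda)$, let $c_T$ be the clan corresponding to $(\Lambda,T)$, and let $X_x^T$ be the set of components attached to $\tQ_{c_T}$. This defines a bijection. It has the required property because $\cF_x^T$ is the closure of the set of flags in $\cF_x$ with clan $c_T$. If the components in $X_x^{T'}$ lie in $\cF_x^T$, then the $H$-orbit of $c_{T'}$ lies in the closure of that of $c_T$. So either $T'=T$, or the first orbit has smaller dimension. Summing dimensions again shows that no other bijection has the property.
\end{proof}

\section{Orientations of generic conormal vectors}

We use a second symmetric form on $V$, namely
\[
(u,v)=\langle\theta u,v\rangle.
\]
Write $\rk U$ for the rank of its restriction to a subspace $U$. The symbol $\perp$, and the word `isotropic' without qualification, still refer to $\langle\cdot,\cdot\rangle$.

Fix an $\eps$-split element $x\in\cN_\fp$, and put $L=L(x)$ and $d(U)=\dim U/(U\cap L^\perp)$. Since $\theta$ acts on $L^\perp/L$ by $-\eps$, the two forms are proportional on $L^\perp$. So if $U$ is isotropic, $(\cdot,\cdot)$ vanishes on $U\cap L^\perp$, and therefore
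\begin{equation}\label{uppereqn}
\rk U\leq 2d(U).
\end{equation}
The essential point is that this bound is attained after moving $U$ by the identity component $G_x^\circ$ of the full centralizer. This group preserves $L$, but in general it does not commute with $\theta$.

\begin{prop}\label{rankprop}
For every $x$-stable isotropic subspace $U$ of $V$, there is some $g\in G_x^\circ$ with $\rk(gU)=2d(U)$.
\end{prop}
\begin{proof}
Put $r(U)=\max\{\rk(gU)\mid g\in G_x^\circ\}$. By \eqref{uppereqn}, it is enough to prove that $r(U)\geq2d(U)$. The function $r$ is lower semicontinuous on the Grassmannian and is $G_x^\circ$-invariant. It is also $\gamma(\C^\times)$-invariant, since $\gamma(\C^\times)$ lies in $K$ and normalizes $G_x^\circ$.

The subspace $\lim_{s\to0}\gamma(s)U$ is the associated graded of $U$ for the filtration $(V^{\geq j})$. It is $x$-stable and isotropic, and by \eqref{lweighteqn} it has the same value of $d$. Its value of $r$ is at most $r(U)$. So we may assume that $U=\bigoplus_jU^j$ with $U^j\subseteq V^j$.

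Let $D\subset G_x^\circ$ be a maximal torus of $\prod Sp(M_a)$, the product being over the planes in \eqref{decompeqn}. The closure of the $D$-orbit of $U$ contains a fixed point, whose graded pieces have the same dimensions as those of $U$. So we may also assume that $U$ is $D$-stable. The even-weight and odd-weight parts of $V$ are orthogonal for both forms, and $U$ is the sum of its intersections with them. We choose $g$ separately on the two parts.

\emph{Odd weights.} Let $l_a,l_a'\subset M_a$ be the two $D$-stable lines. The weight spaces of $D$ in this part of $V$ are the Jordan blocks $l_a\otimes S_a$ and $l'_a\otimes S_a$, so this part of $U$ is a sum of submodules of these blocks. All elements of $Sp(M_a)$ with square $-1$ are conjugate. We can therefore choose $g\in\prod Sp(M_a)$ so that $g^{-1}\eta g$ interchanges $l_a$ and $l'_a$ for every $a$.

For the form $(gu,gv)=\langle g^{-1}\theta gu,v\rangle$, the blocks are now mutually orthogonal. Within each block, weight $j$ is paired perfectly with weight $-j$. A submodule of a block consists of all its weight spaces above some bound. Its rank is therefore twice the number of its negative weights, as required.

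\emph{Even weights.} Since $x$ is $\eps$-split, $\theta$ acts on each $V^{2k}$ by a scalar $\pm1$. Choose a scalar $s_a$ for each odd-dimensional summand of \eqref{decompeqn}, let $y$ act on that summand as $s_ax$, and put $g=\exp(y/2)\in G_x^\circ$. As $y$ anticommutes with $\theta$, we have
\begin{equation}\label{expeqn}
(gu,gv)=\langle\theta u,\exp(y)v\rangle.
\end{equation}
Consider the subspaces
\[
A=\bigoplus_{k\geq1}U^{-2k},\qquad A'=\bigoplus_{l\geq1}x^{2l-1}U^{-2l}\subseteq U\cap L^\perp.
\]
They have equal dimensions, because $x^{2l-1}$ is injective on $V^{-2l}$.

Take $u\in U^{-2k}$ and $v=x^{2l-1}u'$ with $u'\in U^{-2l}$, so that $v$ has weight $2l-2$. If $l>k+1$, then \eqref{expeqn} vanishes for reasons of weight. If $l=k+1$, it equals $\pm\langle u,v\rangle$, which vanishes because $U$ is isotropic. If $l=k$, it equals
\[
\pm\langle u,yx^{2k-1}u'\rangle=\pm\sum_as_a\langle u_a,x^{2k}u'_a\rangle,
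\]
where $u_a,u'_a$ are the components in \eqref{decompeqn}, and the sign depends only on $k$.

Each summand meets $V^{-2k}$ in at most a line. So the last expression is a diagonal form on $V^{-2k}$, whose diagonal entries are nonzero multiples of distinct $s_a$. By the Cauchy--Binet formula, the determinant of its restriction to $U^{-2k}$ is a linear combination of distinct monomials in the $s_a$. The coefficients are nonzero multiples of the squares of the Pl\"ucker coordinates of $U^{-2k}$. Hence for generic $(s_a)$ these determinants are nonzero for all $k$.

The pairing \eqref{expeqn} between $A$ and $A'$ is then block triangular with invertible diagonal blocks, so it is perfect. The form \eqref{expeqn} vanishes on $A'$, because $gA'\subseteq gU\cap L^\perp$. It is therefore nondegenerate on $A\oplus A'$, and its rank on this part of $U$ is at least $2\dim A$. Adding the two parts gives $r(U)\geq2d(U)$.
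\end{proof}

\begin{prop}\label{equalprop}
Let $x\in\cN_\fp$ be $\eps$-split, and let $F$ be a generic flag in any component of $\tB_x$. Then the clan of $F$ is $\eps$-split, and $E_\eps(F)=L_\eps(x)$.
\end{prop}
\begin{proof}
Choose $F$ so that, for each $i\leq n$, $\rk F_i$ is maximal on the component. The component is $G_x^\circ$-stable, so Proposition \ref{rankprop} and \eqref{uppereqn} give
\begin{equation}\label{rankeqn}
\rk F_i=2d(F_i),\quad\text{for all }i\leq n.
\end{equation}
Take a basis $(e_a)$ for $F$ as in Section 2, and put $a^*=N+1-w(a)$. Then $(e_a,e_b)\neq0$ exactly when $b=a^*$. Hence $\rk F_i$ has the same parity as the number of balanced indices $a\leq i$. By \eqref{rankeqn}, the clan has no balanced arc. So $E(F)^\perp/E(F)$ has dimension at most $1$. Also $\dim V_\eps$ is even, since $V_\eps$ contains the Lagrangian $L_\eps(x)$. It follows that $E_\eps(F)$ is Lagrangian in $V_\eps$.

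Now let $i\leq n$. The form $(\cdot,\cdot)$ vanishes on $F_i\cap L^\perp$, and by \eqref{rankeqn} this subspace has codimension $\frac12\rk F_i$ in $F_i$. It is therefore maximal among the subspaces of $F_i$ on which $(\cdot,\cdot)$ vanishes, so it contains the radical of $(\cdot,\cdot)$ on $F_i$. If $i+w(i)\leq N$, then $i^*>i$, so $e_i$ lies in this radical. Thus $e_i\in L^\perp$.

By \eqref{ebasiseqn}, these vectors $e_i$ and their images under $\theta$ span $E(F)$. Since $L^\perp$ is $\theta$-stable, we get $E(F)\subseteq L^\perp$. Consequently
\[
E_\eps(F)\subseteq L^\perp\cap V_\eps=L_\eps(x).
\]
Both ends are Lagrangian in $V_\eps$, so they are equal.
\end{proof}

We can now determine $\Phi$.

\begin{thm}\label{mainthm}
Let $(c,o)$ be an oriented clan, and compute $(\Lambda,T)=(\Lambda(c),T(c))$ by Proposition \ref{algprop}. If $\Lambda$ is $\eps$-split, then so is $c$. Let $o|_\Lambda$ consist of the orientations $o_\eps$ for which $\Lambda$ is $\eps$-split. Then
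\[
\Phi(Q_{c,o})=\cO_{\Lambda,\,o|_\Lambda}.
\]
For $x$ in this orbit, the components of $\cB_x$ attached to $Q_{c,o}$ are the members of $X_x^T$ which lie in $\cB$ and whose generic flags $F$ satisfy $E_\eps(F)\in o_\eps$ whenever $c$ is $\eps$-split.
\end{thm}
\begin{proof}
Let $x\in\Phi(Q_{c,o})$. The conormal bundle of $\tQ_c$ is the union of the $\tK$-translates of that of $Q_{c,o}$, so $x\in\tO_\Lambda$ by Proposition \ref{trapaprop}(2). By Proposition \ref{springerprop}, $Q_{c,o}$ contains a dense open subset of some component of $\cB_x$. Let $F$ be a generic point of that subset. If $\Lambda$ is $\eps$-split, Proposition \ref{equalprop} shows that $c$ is $\eps$-split and that $L_\eps(x)=E_\eps(F)\in o_\eps$. Thus $x\in\cO_{\Lambda,o|_\Lambda}$ by Proposition \ref{nilpprop}. The last assertion follows from Propositions \ref{trapaprop}(3) and \ref{flagprop}.
\end{proof}

The geometric cells are now explicit.

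\begin{cor}\label{cellcor}
The orbits $Q_{c,o}$ and $Q_{c',o'}$ lie in the same geometric cell if and only if $\Lambda(c)=\Lambda(c')$ and $o_\eps=o'_\eps$ for each sign $\eps$ which is not the middle sign of an odd-length row of this diagram. On the cell attached to an oriented diagram $(\Lambda,o)$ of shape $\lambda$, the tableau $T(c)$ defines a map to $\SE(\lambda)$ with the following properties.
\begin{enumerate}
\item If $\Lambda$ is split for exactly one sign, the map is bijective.
\item If $\Lambda$ is split for both signs, that is, all parts of $\lambda$ are even, the map is injective. Its image consists of the $T$ for which the clan corresponding to $(\Lambda,T)$ satisfies \eqref{compateqn}.
\item If $\Lambda$ is split for neither sign, the map is surjective. The fibre over $T$ has one element if the clan corresponding to $(\Lambda,T)$ has a balanced arc, and two elements otherwise.
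\end{enumerate}
\end{cor}
\begin{proof}
The first assertion restates the formula for $\Phi$. By Proposition \ref{trapaprop}(1), each $T\in\SE(\lambda)$ determines one symmetric clan $c$ with $\Lambda(c)=\Lambda$. By the theorem, the fibre over $T$ consists of the extensions of $o$ to an orientation of $c$. In case (1) there is exactly one: if $N$ is odd there is nothing to add, and if $N$ is even the second orientation is forced by \eqref{compateqn}. In case (2) there is one or none, according as \eqref{compateqn} holds or fails. In case (3) every orientation of $c$ is an extension.
\end{proof}

When a fibre in case (3) has two elements, the two $K_x$-orbits of components are exchanged by an element of $\tK_x$. We distinguish them by the orientations of their generic flags. We have not translated this label into the signs on domino tableaux used in \cite{vl1}.

\begin{exam}\label{smallexam}
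Let $(p,q)=(2,3)$, so that an orientation of $V_+$ is one of its two isotropic lines. Table \ref{smalltable} lists the seven symmetric clans, with the two ends of an arc marked by equal numbers. Each of the first four has two orientations, and the last column gives the line $E_+(F)=L_+(x)$. We obtain eleven orbits in eight geometric cells. In particular, the four orbits in the second and third rows form two cells, one for each isotropic line. Under $\Spin(2,3)\cong Sp(4,\R)$, this agrees with the example computed in \cite[Section 2]{cnt}.
\end{exam}

\begin{table}
\[
\begin{array}{|c||c|c|c|}
\hline
c&\text{rows of }\Lambda(c)&T(c)&E_+(F)\\
\hline
{-}{+}{-}{+}{-}&{-}{+}{-}{+}{-}&12345&\C e_2\\
{+}{-}{-}{-}{+}&{+}{-}{+},\ {-},\ {-}&125/3/4&\C e_1\\
11{-}22&{+}{-}{+},\ {-},\ {-}&134/2/5&\C(e_1+e_2)\\
12{-}12&{+}{-},\ {-}{+},\ {-}&12/35/4&\C(e_1+e_4)\\
\hline
{-}1{+}1{-}&{-}{+}{-},\ {+},\ {-}&125/3/4&0\\
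1{-}{+}{-}1&{-}{+}{-},\ {+},\ {-}&134/2/5&0\\
12{-}21&{+},\ {+},\ {-},\ {-},\ {-}&1/2/3/4/5&0\\
\hline
\end{array}
\]
\caption{The correspondence for $\Spin(2,3)$.}\label{smalltable}
\end{table}

\begin{rmk}
Genericity cannot be dropped from Proposition \ref{equalprop}. In Example \ref{smallexam}, an element $x$ of Jordan type $(2,2,1)$ lies in the closures of both regular nilpotent $K$-orbits \cite[Section 2]{cnt}. These closures are the moment map images for the two closed orbits with clan ${-}{+}{-}{+}{-}$. So $\cB_x$ contains flags of both orientations.
\end{rmk}

\section{Associated varieties}

Let $X$ be an irreducible $(\mathfrak{so}(V),K)$-module with the infinitesimal character of the trivial representation. Its localization on $\cB$ is supported on the closure of one orbit $Q_{c,o}$. The associated variety $\AV(X)$ is the moment map image of the characteristic variety of this localization \cite{bb}.

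\begin{cor}\label{avcor}
We have $\AV(X)\supseteq\overline{\cO_{\Lambda(c),\,o|_{\Lambda(c)}}}$. Equality holds when the characteristic variety is irreducible, and in particular when $Q_{c,o}$ is closed.
\end{cor}
\begin{proof}
The closure of the conormal bundle of $Q_{c,o}$ is a component of the characteristic variety, and it is the only component if the orbit is closed. Apply Theorem \ref{mainthm}.
\end{proof}

In general $\AV(X)$ is larger. We expect that its orientations are still governed by the support, but we have not proved this.

\begin{conj}
Let $\Lambda$ be an $\eps$-split diagram such that some orbit $\cO_{\Lambda,o'}$ is open in $\AV(X)$. Suppose that all orbits in $\AV(X)$ with diagram $\Lambda$ have the same orientation $o'_\eps$. Then $c$ is $\eps$-split and $o_\eps=o'_\eps$.
\end{conj}

By Corollary \ref{avcor}, this holds whenever the characteristic variety of $X$ is irreducible.

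\end{document}
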